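\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\lmc}{\mathsf{LMC}}
\newcommand{\mc}{\mathsf{MC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\proofref}{\noindent\emph{Proof.} See Appendix~\ref{sec:proofs}.\medskip}

\begin{document}

\title{\textbf{Facets of Multicut Polytopes Lifted from Paths and Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lifted multicut polytope encodes the decompositions of a graph by recording which pairs of nodes they separate.
A complete description is known for a path in which all pairs are recorded.
We give a complete description for cycles and characterize all facets.
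We then disprove the two conjectures with which Andres, Di Gregorio, Irmai and Lange conclude their study of these polytopes.
Generalized intersection inequalities fail to describe the polytope of a path with $6$ nodes.
For every $n\geq 13$, the polytope of the $n$-cycle shares with the multicut polytope of the complete graph a facet that is not a box, triangle or half-chorded odd cycle facet.
In both settings, every finite list of positive integers occurs among the coefficients of such a facet, with a number of nodes linear in the encoding length of the list.
\end{abstract}

\tableofcontents

\section{Introduction}

The objects of this article are the decompositions of a graph $G=(V,E)$, i.e.~the partitions of $V$ into connected sets.
Given a set $F$ of non-edges, a decomposition is encoded by the $01$-vector that indicates which pairs in $E\cup F$ it separates.
The convex hull of these vectors is the \emph{lifted multicut polytope}.

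If $G$ is a path or a cycle, linear optimization over this polytope is easy, and one may hope to know all facets.
Andres, Di Gregorio, Irmai and Lange \cite{ADIL} present a complete description for a path when $F$ contains all non-edges.
For cycles, they find several classes of facets but no complete description, and they count $37815$ facets for $8$ nodes.
They conclude with two conjectures, whose terms we recall in Sections~\ref{sec:paths} and~\ref{sec:cycles}.

\begin{conjecture}[\cite{ADIL}]\label{conj:path}
For a path and any $F$, the lifted multicut polytope is described by the box, path, cut and generalized intersection inequalities.
\end{conjecture}

\begin{conjecture}[\cite{ADIL}]\label{conj:cycle}
Apart from box and triangle inequalities, only the half-chorded odd cycle inequalities define facets of both the lifted multicut polytope of a cycle and the multicut polytope of the complete graph.
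\end{conjecture}

They verify Conjecture~\ref{conj:cycle} computationally for cycles with at most $8$ nodes.

\subsection{Contributions}

\begin{itemize}
\item We describe the lifted multicut polytope of every cycle completely. Its facets not containing the origin correspond one-to-one to explicitly characterized superadditive functions (Theorem~\ref{thm:description}).
\item We disprove Conjecture~\ref{conj:path} by an example with $6$ nodes (Theorem~\ref{thm:six}).
\item We disprove Conjecture~\ref{conj:cycle} for every cycle with at least $13$ nodes (Theorem~\ref{thm:thirteen}).
\item We show that neither conjecture can be repaired by adding inequalities with small coefficients. In both settings, any positive integers occur as coefficients of a facet, and coefficients grow exponentially with the number of nodes (Theorems~\ref{thm:path-universal} and~\ref{thm:universal}).
\end{itemize}

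\subsection{Contents}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:paths} treats paths, and Section~\ref{sec:cycles} treats cycles.
The longer proofs are collected in Appendix~\ref{sec:proofs}.

\section{Related work}\label{sec:related}

The polyhedral study of graph partitions begins with Gr\"otschel and Wakabayashi \cite{GW} for complete graphs and with Chopra and Rao \cite{CR} for general graphs.
The clique partitioning polytope of \cite{GW} is the image of the multicut polytope of the complete graph under $x\mapsto 1-x$.
Lifted multicut polytopes are first analyzed by Hor\v{n}\'akov\'a, Lange and Andres \cite{HLA}.
The description for paths is due to Lange and Andres \cite{LA} and is developed further in \cite{ADIL}, where the half-chorded odd cycle inequalities are introduced.

Subsequently, Naumann et al.~\cite{NIZA} characterize the lower box facets and show that recognizing cut facets is \textsc{np}-hard.
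Irmai, Naumann and Andres \cite{INA} determine which chorded cycle inequalities, a class that contains the half-chorded ones, define facets of the clique partitioning polytope.
Andres et al.~\cite{ADINZ} transfer the description for paths to multi-separator polytopes, again with all pairs recorded.
To our knowledge, neither conjecture has been decided before.

The lifted multicut polytope of a path is the multilinear polytope of a $\beta$-acyclic hypergraph \cite{ADIL}.
For general $\beta$-acyclic hypergraphs, Del Pia and Khajavirad \cite{DK} construct an extended formulation of polynomial size and exhibit dense facets.
Our results show that complicated facets occur already for hypergraphs of intervals.
N\"agele, N\"obel and Zenklusen \cite{NNZ} find facets with large and diverse coefficients for another tractable problem, odd-red bipartite perfect matching.

Two general ideas that we use are borrowed.
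The description of facets by extreme superadditive functions with a symmetry condition follows Gomory's treatment of group polyhedra \cite{Gomory}.
Encoding integers by chains of additions is a standard device in universality theorems, see e.g.~De Loera and Onn \cite{DO}.

\section{Preliminaries}\label{sec:prelim}

For a partition of $V$, let $x_{vw}=1$ if $v$ and $w$ are in distinct classes, and $x_{vw}=0$ otherwise.
We set $x_{vv}=0$.
For a connected graph $G=(V,E)$ and $\widehat G=(V,E\cup F)$, the polytope $\lmc(G,\widehat G)$ is the convex hull of the vectors $x\in\{0,1\}^{E\cup F}$ of all decompositions of $G$.
We write $\lmc(G)$ if $\widehat G$ is the complete graph $K_V$, and $\mc(K_V)=\lmc(K_V)$.
All these polytopes are full-dimensional \cite{HLA,ADIL}.
Thus, each facet has a unique inequality up to scaling, and every linear description contains it.
A valid inequality with non-zero right-hand side defines a facet if and only if the vertices that are \emph{tight}, i.e.~satisfy it with equality, span the whole space linearly.

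Both universality theorems use the following sequences.
We write $]a,b]=\{a+1,\dots,b\}$.

\begin{lemma}\label{lem:chain}
For any positive integers $k_1,\dots,k_\ell$, there is a sequence $\delta_1=1,\delta_2,\dots,\delta_M$ of positive integers with $M=O(\sum_i\log(2k_i))$ that contains $k_1,\dots,k_\ell$ as a subsequence and whose partial sums $h_j=\delta_1+\dots+\delta_j$, $h_0=0$, satisfy
\begin{align}\label{eq:chain}
\delta_j=h_{b_j}-h_{a_j}\qquad\text{for suitable }0\leq a_j<b_j<j\qquad(2\leq j\leq M)\enspace.
\end{align}
The equations \eqref{eq:chain} determine the sequence up to a common factor.
\end{lemma}

\begin{proof}
Start with $1,1,2,4,\dots$, up to the largest power of two not exceeding $\max_i k_i$.
Each term after the first is the sum of its predecessors.
For each $i$, append the powers of two in the binary expansion of $k_i$, each of which repeats an earlier term, and then append their sum $k_i$.
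The last claim follows by induction on $j$.
\end{proof}

\section{Multicuts lifted from paths}\label{sec:paths}

Let $P$ be the path with the nodes $u_K,\dots,u_1,w_1,\dots,w_K$, in this order.
Let $F$ consist of pairs $u_iw_j$, and let $\widehat G$ be the corresponding augmentation.
For an array $c=(c_{ij})$ supported on $F\cup\{u_1w_1\}$, let $\hat c_{ij}=\sum_{i'\leq i,\,j'\leq j}c_{i'j'}$.

\begin{lemma}\label{lem:path}
Let $c\neq0$ and $\hat c\geq 0$.
Suppose that every array $c'$ supported on $F\cup\{u_1w_1\}$ for which $\hat c'$ vanishes wherever $\hat c$ does is a multiple of $c$.
Then $\sum c_{ij}(1-x_{u_iw_j})\geq0$ defines a facet of $\lmc(P,\widehat G)$.
\end{lemma}

\begin{proof}
The left-hand side is $0$ if $u_1w_1$ is cut, and it is $\hat c_{ij}$ if $\{u_i,\dots,w_j\}$ is a class.
So the inequality is valid.
Let $c'_0+\sum_e c'_e(1-x_e)$ vanish on all tight vertices.
The decomposition into singletons gives $c'_0=0$.
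Leaving uncut only one edge $e\neq u_1w_1$ of $P$ gives $c'_e=0$.
The remaining coefficients form an array as in the hypothesis.
\end{proof}

\subsection{Generalized intersection inequalities}

The \emph{generalized intersection inequalities} of \cite{ADIL} have the form
\begin{align*}
x_{uv}+\sum_k x_{f_k}\leq\sum_{e\in\mathcal E}x_e\enspace,
\end{align*}
where $\mathcal E$ is a multiset of pairs, $uv\in E\cup F$, and both nodes of each $f_k$ lie on the subpath from $u$ to $v$.
We need none of their further properties.
The box, path and cut inequalities of a path, written as $a^\top x\leq b$, have at most one positive coefficient.

\begin{theorem}\label{thm:six}
Let $P$ be the path $0,1,\dots,5$ and let $F=\{03,04,14,15,25\}$. Then
\begin{align}\label{eq:six}
x_{23}+x_{04}+x_{15}\leq x_{03}+x_{14}+x_{25}
\end{align}
defines a facet of $\lmc(P,\widehat G)$ that is not defined by a box, path, cut or generalized intersection inequality.
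Thus, Conjecture~\ref{conj:path} is false.
\end{theorem}

\begin{proof}
Let $K=3$, $c_{11}=c_{32}=c_{23}=1$ and $c_{31}=c_{22}=c_{13}=-1$.
Then $\hat c$ is $1$ at $(1,1)$, $(2,1)$ and $(1,2)$, and is $0$ elsewhere.
For $c'$ as in Lemma~\ref{lem:path}, the zeros at $(3,1)$, $(2,2)$ and $(1,3)$ give $c'_{31}=c'_{22}=c'_{13}=-c'_{11}$.
The zeros at $(3,2)$ and $(2,3)$ then give $c'_{32}=c'_{23}=c'_{11}$.
So \eqref{eq:six} defines a facet.
Both $x_{04}$ and $x_{15}$ have positive coefficients.
A generalized intersection inequality with this property requires $uv=05$, which is not in $E\cup F$.
\end{proof}

\subsection{Facets with prescribed coefficients}

\begin{theorem}\label{thm:path-universal}
For any positive integers $k_1,\dots,k_\ell$, there are a path $P$ with $O(\sum_i\log(2k_i))$ nodes, an augmentation $\widehat G$, and a facet-defining inequality of $\lmc(P,\widehat G)$ that has $k_1,\dots,k_\ell$ among its coefficients.
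\end{theorem}
\proofref

\section{Multicuts lifted from cycles}\label{sec:cycles}

Let $C=(V,E)$ be an oriented cycle with $n\geq3$ nodes.
An edge $p$ leads from $p^-$ to $p^+$.
For distinct edges $p,q$ and for $S\subseteq V$, let
\begin{align*}
y_{pq}=x_{p^-q^-}+x_{p^+q^+}-x_{p^-q^+}-x_{p^+q^-}\enspace,
\qquad
\sigma_p(S)=\mathbf 1_S(p^+)-\mathbf 1_S(p^-)\enspace.
\end{align*}
The \emph{boundary} $\partial S$ consists of the edges whose \emph{sign} $\sigma_p(S)$ is non-zero.
These signs alternate around $C$.
We call $S$ an \emph{arc} if $|\partial S|=2$.
Substituting $x_{vw}=1-\sum_{S\in\Pi}\mathbf 1_S(v)\mathbf 1_S(w)$ shows that every partition $\Pi$ of $V$ satisfies
\begin{align}\label{eq:y}
y_{pq}=-\sum_{S\in\Pi}\sigma_p(S)\,\sigma_q(S)\enspace.
\end{align}

A non-trivial decomposition of $C$ is given by a set of at least two cut edges, which we call a \emph{polygon}.
Its \emph{sides} are the pairs of cyclically consecutive cut edges; a polygon of two edges has the same side twice.
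By \eqref{eq:y}, $y_{pq}$ is the multiplicity of $pq$ as a side.
In particular, the polygon $\{p,q\}$ has $y=2\cdot\mathbf 1_{pq}$, so the linear map $x\mapsto y$ is invertible.

\subsection{Complete description}

An edge lies \emph{between} $p$ and $q$ if it is passed when moving forward from $p$ to $q$.

\begin{definition}
A real function $D$ on the ordered pairs of distinct edges is \emph{admissible} if
\begin{align}
D(p,q)+D(q,p)&=1 &&\text{for all }p\neq q\enspace,\label{eq:sym}\\
D(p,r)+D(r,q)&\leq D(p,q) &&\text{for all $r$ between $p$ and $q$}\enspace.\label{eq:super}
\end{align}
It is \emph{extreme} if, in addition, the following conditions hold:
\begin{enumerate}[(E1)]
\item Whenever $D(p,q)>\half$, equality holds in \eqref{eq:super} for some $r$.
\item $D$ is the only solution of the linear system formed by \eqref{eq:sym}, the equations $D(p,q)=\half$ that $D$ satisfies, and the instances of \eqref{eq:super} that $D$ satisfies with equality.
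\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:description}
The polytope $\lmc(C)$ consists of all $x$ that satisfy $y\geq0$ and
\begin{align}\label{eq:D}
\sum_{pq\in\binom E2}\min\{D(p,q),D(q,p)\}\;y_{pq}\leq1
\end{align}
for all admissible $D$.
The inequalities $y_{pq}\geq0$ define precisely the facets that contain the origin.
Via \eqref{eq:D}, the extreme functions correspond one-to-one to the remaining facets.
\end{theorem}
\proofref

The inequalities $y_{pq}\geq0$ are the intersection inequalities of \cite{ADIL} and the triangle inequalities for three consecutive nodes.
For odd $n=2d+1\geq5$, the \emph{half-chorded odd cycle inequality} of $C$ is
\begin{align}\label{eq:H}
\sum_{v\in\Z_n}(x_{v,v+d}-x_{v,v+1})\leq n-3\enspace.
\end{align}
It corresponds to $D(p,q)=(s-1)/(n-3)$ whenever the arc from $p$ to $q$ has $s\leq d$ nodes.
The other half-chorded odd cycle inequalities have the same form on a subset of the nodes.

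\subsection{Perturbed half-chorded odd cycle inequalities}

We call a facet of $\lmc(C)$ \emph{shared} if its inequality is valid for $\mc(K_V)$.
If $C$ is a hamiltonian cycle of $G$, then $\lmc(C)\subseteq\lmc(G)\subseteq\mc(K_V)$.
By full-dimensionality, the inequality of a shared facet then defines a facet of all three polytopes.
We construct shared facets by perturbing \eqref{eq:H}.

\paragraph{Notation.}
Let $n=2L+3\geq5$.
Label the nodes by $\half\Z$ modulo $\frac n2$ such that $C$ leads from $v$ to $v+1$, and give this edge the label $v+\half$.
The \emph{half-chords}, i.e.~the pairs with positive coefficient in \eqref{eq:H}, are then the pairs $\{v,v+\half\}$.
We represent the nodes by $-\half,0,\half,\dots,L+\half$.
The edges appear along $C$ in the order
\begin{align*}
\underbrace{0,\ 1,\ \dots,\ L}_{\text{rows}},\quad L+1,\quad
\underbrace{\half,\ \tfrac32,\ \dots,\ L-\half}_{\text{columns}},\quad L+\half\enspace.
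\end{align*}
We call $L+1$ and $L+\half$ the \emph{outer} edges.
The first joins the nodes $L+\half$ and $0$, and the second joins $L$ and $-\half$.
From now on, ``left'', ``right'' and ``between'' refer to the order of labels as real numbers.

\begin{definition}
A \emph{perturbation} is a matrix $f$ with entries $f(p,r)\in[0,\half]$, for rows $p$ and columns $r$, such that $f(p,r)=0$ if $|p-r|=\half$.
For rows $p<q$, let
\begin{align*}
\theta(p,q)=\min_{p<r<q}\big(f(p,r)+f(q,r)\big)\enspace,
\end{align*}
and call the columns attaining this minimum \emph{optimal} for $(p,q)$.
The inequality of $f$ is
\begin{align}\label{eq:I}
\sum_v\big(x_{v,v+\frac12}-x_{v,v+1}\big)+\sum_{p<q}\theta(p,q)\,y_{pq}-\sum_{p,r}f(p,r)\,y_{pr}\leq n-3\enspace.
\end{align}
\end{definition}

Choosing the first or the last column shows that
\begin{align}\label{eq:thetabound}
0\leq\theta(p,q)\leq\min\{f(q,p+\half),\,f(p,q-\half)\}\leq\half\enspace.
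\end{align}
For $S\subseteq V$, let $U(S)$ be the number of half-chords contained in $S$.
Writing $\sigma_e=\sigma_e(S)$, let
\begin{align*}
\pi(S)=\half|\partial S|+U(S)+\sum_{p<q}\theta(p,q)\,\sigma_p\sigma_q-\sum_{p,r}f(p,r)\,\sigma_p\sigma_r\enspace.
\end{align*}
By \eqref{eq:y}, the left-hand side of \eqref{eq:I} for a partition $\Pi$ is $n-\sum_{S\in\Pi}\pi(S)$.
So \eqref{eq:I} states that $\sum_{S\in\Pi}\pi(S)\geq3$.
The next lemma reduces this to a condition on single sets.

\begin{lemma}\label{lem:valid}
If $\pi(S)\geq\max\{1,\half+U(S)\}$ for all $S$ with $|\partial S|\geq4$, then \eqref{eq:I} is valid for $\mc(K_V)$.
\end{lemma}
\proofref

\begin{lemma}\label{lem:facet}
Let \eqref{eq:I} be valid for $\lmc(C)$. It defines a facet if the following conditions hold:
\begin{enumerate}[(R1)]
\item Between any columns $r<r'$, there is a row $p$ with $f(p,r)=f(p,r')=0$.
\item Join two columns if both are optimal for the same pair $(p,q)$ with $\theta(p,q)=0$. The resulting graph on the columns is connected.
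\item Let $f'$ be a real matrix that vanishes wherever $f$ does and such that, for all $p<q$, the sum $f'(p,r)+f'(q,r)$ is the same for all columns $r$ optimal for $(p,q)$. Then $f'$ is a multiple of $f$.
\item There are rows $p<q<s$ with $\theta(p,q)+\theta(q,s)-\theta(p,s)=1$.
\end{enumerate}
\end{lemma}
\proofref

\begin{lemma}\label{lem:lift}
If $a^\top x\leq b$ with $b>0$ defines a shared facet for $C$, then it also defines a shared facet for any cycle obtained from $C$ by subdividing an edge.
\end{lemma}
\proofref

\subsection{Facets shared with the multicut polytope for complete graphs}

\begin{theorem}\label{thm:thirteen}
Let $C$ be the cycle on $\Z_{13}$, and let $p$ denote the edge from $p$ to $p+1$. Then
\begin{multline}\label{eq:thirteen}
2\sum_{v\in\Z_{13}}(x_{v,v+6}-x_{v,v+1})+y_{0,2}+y_{0,4}+y_{2,4}+y_{2,5}\\
-y_{2,7}-y_{4,7}-y_{0,8}-y_{4,9}-y_{5,9}-y_{0,10}-y_{2,10}-y_{2,11}\leq20
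\end{multline}
defines a facet of both $\lmc(C)$ and $\mc(K_{13})$.
It is not a multiple of a box, triangle or half-chorded odd cycle inequality.
Conjecture~\ref{conj:cycle} fails for every $n\geq13$.
\end{theorem}
\proofref

The shared facets are in fact as varied as the facets in Theorem~\ref{thm:path-universal}.

\begin{theorem}\label{thm:universal}
For any positive integers $k_1,\dots,k_\ell$, there is an $n_0=O(\sum_i\log(2k_i))$ such that every cycle with $n\geq n_0$ nodes has a shared facet whose inequality, suitably scaled, has $k_1,\dots,k_\ell$ among its coefficients.
\end{theorem}
\proofref

Taking $k_1=1$ and a power of two for $k_2$ in Theorems~\ref{thm:path-universal} and~\ref{thm:universal} gives the following.

\begin{corollary}
There are facets whose integer inequalities require coefficients of size $2^{\Omega(n)}$, both for suitably augmented paths with $n$ nodes and among the shared facets of the $n$-cycle.
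The latter inequalities define facets of $\lmc(G)$ for every graph $G$ in which this cycle is hamiltonian.
\end{corollary}

\section{Conclusion}

The facets of the lifted multicut polytope of a cycle are given by the inequalities $y_{pq}\geq0$ and by the extreme superadditive functions.
This characterization involves a rank condition and is not a list of closed-form classes.
Theorem~\ref{thm:universal} shows that any such list would have to accommodate arbitrary coefficients, even if restricted to the facets shared with the multicut polytope of the complete graph.
The same holds for paths once only some pairs of nodes are recorded.
In particular, both conjectures of \cite{ADIL} are false.
We do not determine the smallest cycle for which Conjecture~\ref{conj:cycle} fails.
By the computations in \cite{ADIL} and Theorem~\ref{thm:thirteen}, it has between $9$ and $13$ nodes.

\appendix
\section{Proofs}\label{sec:proofs}

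\begin{proof}[Proof of Theorem~\ref{thm:path-universal}]
Take the sequence of Lemma~\ref{lem:chain} and consider the following weighted rectangles in the $(\xi,\zeta)$-plane, for $1\leq s\leq M$ and $2\leq j\leq M$:
\begin{align*}
R_0&=(-M-1,\,M+1)\times(-M-1,\,2M+2)&&\text{with weight }h_M\enspace,\\
R_s&=(-s,\,s)\times(-s,\,M+1+s)&&\text{with weight }-\delta_s\enspace,\\
W_j&=(-b_j-\tfrac13,\,j+\tfrac13)\times(j-\tfrac13,\,j+\tfrac13)&&\text{with weight }\delta_j\enspace,\\
X_j&=(-b_j-\tfrac23,\,-a_j-\half)\times(j-\tfrac14,\,j+\tfrac14)&&\text{with weight }-h_{b_j}\enspace,\\
Y_j&=(j-\half,\,j+\tfrac23)\times(j-\tfrac14,\,j+\tfrac14)&&\text{with weight }-h_j\enspace.
\end{align*}
Let $\varphi$ be the weighted sum of their indicator functions, ignoring points on sides.
The contribution of $R_0,\dots,R_M$ is non-negative.
For $0<\zeta<M+1$ and $i<|\xi|<i+1\leq M+1$, it equals $h_i$.
By \eqref{eq:chain}, $\varphi$ is non-negative on $X_j$ and vanishes at its left and right ends.
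The same holds for $Y_j$, because $h_{j-1}+\delta_j=h_j$.
Hence $\varphi\geq0$.

Suppose other weights give a function that vanishes wherever $\varphi$ does.
Let $-\delta'_s$ be the weight of $R_s$, with partial sums $h'_s$ of the $\delta'_s$, and let $w'_j$ be the weight of $W_j$.
A point with $\xi=0$ and $\zeta=1$ shows that $R_0$ has weight $h'_M$.
The two ends of $X_j$ show that its weight is $-h'_{b_j}=-(h'_{a_j}+w'_j)$.
The two ends of $Y_j$ show that its weight is $-h'_j=-(h'_{j-1}+w'_j)$.
Thus $\delta'$ satisfies \eqref{eq:chain}, and the new weights are a multiple of the old ones.

Two rectangles with sides on a common line have disjoint closures.
So we can move the sides slightly, without affecting the above, until all sides lie on distinct lines.
With $T=4M-2$ rectangles and $K=2T+1$, number the vertical lines $2,\dots,K$ in increasing order, and likewise the horizontal lines.
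Let $F$ contain $u_iw_j$ for every corner $(i,j)$.
For a rectangle of weight $w$, let $c_{ij}=w$ at its lower left and upper right corners, and $c_{ij}=-w$ at the other two.
Then $\hat c_{ij}$ is the value of $\varphi$ in the cell between the vertical lines $i,i+1$ and the horizontal lines $j,j+1$, where the indices $1$ and $K$ give unbounded cells.

Let $c'$ be as in Lemma~\ref{lem:path}.
The zero of $\hat c$ at $(1,1)$ gives $c'_{11}=0$.
The zeros with $i=K$ or $j=K$ show that $c'$ sums to zero along every line.
Each line carries exactly two corners, both of the same rectangle, so $c'$ arises from some weights of the rectangles.
By the above, $c'$ is a multiple of $c$.
Hence $c$ defines a facet, and every $\delta_s$ is one of its coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
We work in the coordinates $y$.
The polytope lies in the non-negative orthant and contains $0$ and all $2\cdot\mathbf 1_{pq}$.
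So the facets through $0$ are those defined by $y_{pq}\geq0$, and all others have the form $w^\top y\leq1$.
A \emph{chain} from $p$ to $q$ is a sequence of edges that moves forward from $p$ to $q$ without completing a turn.
Its weight is the sum of $w$ over consecutive pairs.
A polygon that contains $p$ and $q$ consists of a chain from $p$ to $q$ and a chain from $q$ to $p$.

Let $D$ be admissible and $w_{pq}=\min\{D(p,q),D(q,p)\}$.
By \eqref{eq:super}, a chain from $p$ to $q$ has weight at most $D(p,q)$.
By \eqref{eq:sym}, inequality \eqref{eq:D} is therefore valid.

Next, let $w^\top y\leq1$ define a facet, and let $D(p,q)$ be the maximum weight of a chain from $p$ to $q$.
Then \eqref{eq:super} holds, $w_{pq}\leq\min\{D(p,q),D(q,p)\}$, and $D(p,q)+D(q,p)\leq1$ by validity.
The tight polygons span the space, so one of them has the side $pq$, say as a step from $p$ to $q$.
Thus $w_{pq}+D(q,p)\geq1$.
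This yields \eqref{eq:sym} and $w_{pq}=\min\{D(p,q),D(q,p)\}$.
If $D(p,q)>\half\geq w_{pq}$, a maximum chain has an intermediate edge, which proves (E1).
Let $D+\gamma$ solve the system in (E2).
For small $\epsilon>0$, both functions $D\pm\epsilon\gamma$ are admissible.
Their coefficient vectors $w^\pm$ have the average $w$, because $\gamma$ vanishes where $D=\half$.
Both inequalities are then tight on the facet, so $w^\pm=w$, which means $\gamma=0$.
Thus $D$ is extreme.

Conversely, let $D$ be extreme, with coefficient vector $w$.
By (E1) and induction on the length of the arc from $p$ to $q$, some chain from $p$ to $q$ has weight $D(p,q)$.
In particular, $w$ determines $D$.
Let $\omega^\top y=0$ for all tight polygons.
Any maximum chain from $p$ to $q$ forms a tight polygon with any maximum chain from $q$ to $p$.
So all maximum chains from $p$ to $q$ have the same $\omega$-weight $\gamma(p,q)$, and $\gamma(p,q)=-\gamma(q,p)$.
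If \eqref{eq:super} is an equality, concatenating maximum chains gives $\gamma(p,r)+\gamma(r,q)=\gamma(p,q)$.
If $D(p,q)\leq\half$, the single step is a maximum chain, so $\gamma(p,q)=\omega_{pq}$.
For $D(p,q)=\half$, this gives $\gamma(p,q)=\gamma(q,p)=0$.
By (E2), $\gamma=0$ and hence $\omega=0$.
Thus \eqref{eq:D} defines a facet.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Let $\Pi$ be a partition.
As $\pi(V)=n$, we may assume $|\Pi|\geq2$.
Call an arc \emph{inner} if it is contained in $\{\half,\frac32,\dots,L-\half\}$.
An inner arc with boundary rows $p<q$ has $\pi=1-\theta(p,q)\geq\half$.
Its complement has $\pi\geq\half+U$ and $U\geq3$, as it contains the nodes $L,L+\half,-\half,0$.
All other arcs have $\pi\geq1+U$.
Therefore, every class that is not an inner arc satisfies $\pi\geq\max\{1,\half+U\}$.

If only one class is not inner, it has $U\geq3$, and we are done.
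We are also done if there are at least three such classes, or two of them and at least two inner arcs.
So let $X$ and $Y$ be the only classes that are not inner, and let there be at most one inner arc.

Suppose there is none.
The half-chords form an odd cycle, so $U(X)+U(Y)$ is odd.
If it is at least $3$, then $\pi(X)+\pi(Y)\geq4$.
If it is $1$, the two classes alternate along a hamiltonian path $v,v+\half,v+1,\dots$ of half-chords.
So they are arcs, and $\pi(X)+\pi(Y)\geq2+1$.

Suppose there is one inner arc, with boundary rows $p<q$.
If $U(X)+U(Y)\geq1$, the total is at least $\half+1+\frac32$.
Otherwise, $X$ and $Y$ alternate along the path $q,q+\half,\dots,L+\half,-\half,0,\dots,p$ of half-chords.
Up to exchanging $X$ and $Y$, we then have $\partial X=\{q\}\cup R$ and $\partial Y=\{p\}\cup R$ for a set $R$ of columns between $p$ and $q$, of odd size $\rho$.
If $R=\{r\}$, the total is $3-\theta(p,q)+f(p,r)+f(q,r)\geq3$.
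If $\rho\geq3$, exactly $(\rho-1)/2$ columns of $\partial X$ have the same sign as $q$.
So $\pi(X)\geq\frac{1+\rho}2-\frac{\rho-1}4\geq\frac32$, and the total is at least $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facet}]
Let $\varepsilon_{pq}=\theta(p,q)$ for rows $p<q$, let $\varepsilon_{pr}=-f(p,r)$ for a row and a column, and let $\varepsilon$ vanish on all other pairs of edges.
Two edges whose labels differ by $\half$ form a tight polygon.
Three edges $e<e'<e''$ with labels in $[0,L+1]$ and $e'-e,\,e''-e'\in\Z+\half$ cut $C$ into arcs with at most $L+1$ nodes, which contain no half-chord.
Such a triangle is tight if and only if $\varepsilon$ sums to zero over its sides.

Let $\omega^\top y=0$ for all tight polygons.
We show $\omega=0$.
First, $\omega$ vanishes on pairs whose labels differ by $\half$.
Let $o=L+\half$, $o'=L+1$ and $A(p)=\omega_{po}$ for rows $p$.
The triangles $(p,o,o')$ give $\omega_{po'}=-A(p)$, and so $A(0)=A(L)=0$.
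The triangles $(r,r+\half,o)$ and $(r-\half,r,o')$ give $\omega_{ro}=-A(r+\half)$ and $\omega_{ro'}=A(r-\half)$ for columns $r$.
If $f(p,r)=0$, the triangle $(r,p,o)$ or $(p,r,o')$ gives
\begin{align*}
\omega_{pr}=A(r+\half)-A(p)\quad\text{if }r<p\enspace,\qquad
\omega_{pr}=A(p)-A(r-\half)\quad\text{if }p<r\enspace.
\end{align*}
If $\theta(p,q)=0$ and $r$ is optimal for $(p,q)$, the triangle $(p,r,q)$ now gives
\begin{align*}
A(r+\half)-A(r-\half)=A(q)-A(p)-\omega_{pq}\enspace.
\end{align*}
By (R2), all increments of $A$ are equal, so $A=0$.
Hence $\omega$ vanishes on all pairs that contain an outer edge, and on all pairs $pr$ with $f(p,r)=0$.
By (R1) and the triangles $(r,p,r')$, it vanishes on all pairs of columns.

Let $f'(p,r)=-\omega_{pr}$.
For any column $r$ optimal for $(p,q)$, the triangle $(p,r,q)$ is tight, so $f'(p,r)+f'(q,r)=\omega_{pq}$.
By (R3), $\omega=\mu\varepsilon$ for some $\mu$.
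Finally, take $p<q<s$ as in (R4) and a column $r$ optimal for $(p,s)$.
The polygon $\{p,q,s,r\}$ has $\varepsilon^\top y=1$, and its four arcs contain no half-chord.
So it is tight, and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Validity for all partitions is clear.
Let the edge $p$ be replaced by $p'$ and $p''$, and let $\omega^\top y=0$ for all tight polygons of the new cycle.
The polygons that avoid $p''$ are copies of the polygons of $C$, with the same value of $a^\top x$.
So $\omega$ vanishes on all pairs that avoid $p''$, and likewise on all pairs that avoid $p'$.
Some tight polygon of $C$ contains $p$.
Replacing $p$ in it by both $p'$ and $p''$ gives a tight polygon with the side $p'p''$.
Hence $\omega=0$.
\end{proof}

The remaining two proofs use the following observations.
Let $n_{\mathrm{out}}$ be the number of outer edges in $\partial S$.

\begin{lemma}\label{lem:signs}
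Suppose that $U(S)=0$, $n_{\mathrm{out}}=0$, and $\partial S$ contains a row.
\begin{enumerate}[(a)]
\item If the number of boundary rows is even, the first has sign $+$.
\item Let this number be odd. If the first boundary row has sign $+$, it is not row $0$, and some boundary column of sign $-$ lies to its left. If it has sign $-$, then $L$ is not a boundary row.
\item No boundary column lies between a boundary row of sign $+$ and the next boundary row.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, $S$ contains the half-chord $\{L+\half,-\half\}$.

(b) If the first boundary row $p$ has sign $+$, then $S$ contains the node $L+\half$ and hence the node $0$.
So $\pm\half\notin S$ and $p\neq0$.
Moreover, $p+\half\in S$ implies that the node $p$ is not in $S$, which gives the boundary column.
If the sign is $-$, then $S$ contains $-\half$ and hence $L$, so $L\pm\half\notin S$.

(c) For such a column $r$, the set $S$ would contain the node $r$ and one of the nodes $r\pm\half$.
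\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thirteen}]
Let $L=5$.
The edges $0,\dots,5$ in \eqref{eq:thirteen} are the rows, and the edges $7,\dots,11$ are the columns $\half,\dots,\frac92$.
Let $f$ be $\half$ at
\begin{align*}
(2,\half),\ (4,\half),\quad(0,\tfrac32),\quad(4,\tfrac52),\ (5,\tfrac52),\quad(0,\tfrac72),\ (2,\tfrac72),\quad(2,\tfrac92)\enspace,
\end{align*}
and $0$ elsewhere.
Then $\theta$ is $\half$ on $(0,2)$, $(0,4)$, $(2,4)$ and $(2,5)$, and is $0$ elsewhere.
So \eqref{eq:thirteen} is twice \eqref{eq:I}.

\emph{Validity.}
Let $|\partial S|\geq4$. We have
\begin{align*}
2\pi(S)&=2U(S)+n_{\mathrm{out}}+Q+|\sigma_1|+|\sigma_3|+\sum_{\text{columns }r\in\partial S}(1-\sigma_r\gamma_r)\enspace,\\
Q&=|\sigma_0|+|\sigma_2|+|\sigma_4|+|\sigma_5|+\sigma_0\sigma_2+\sigma_0\sigma_4+\sigma_2\sigma_4+\sigma_2\sigma_5\enspace,
\end{align*}
where $(\gamma_{1/2},\dots,\gamma_{9/2})=(\sigma_2+\sigma_4,\ \sigma_0,\ \sigma_4+\sigma_5,\ \sigma_0+\sigma_2,\ \sigma_2)$.
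If none of $0,2,4,5$ is a boundary row, then $2\pi(S)=2U(S)+|\partial S|$, and we are done.
Otherwise $Q\geq1$, because the negative products in $Q$ form a forest on these boundary rows.
Since signs alternate, $|\sigma_4+\sigma_5|\leq1$.
So a term of the sum can be negative, namely $-1$, in only two ways.
Either $r=\half$ and $\sigma_2=\sigma_4\neq0$, which forces $|\sigma_3|=1$, or $r=\frac72$ and $\sigma_0=\sigma_2\neq0$, which forces $|\sigma_1|=1$.
Thus $2\pi(S)\geq2U(S)+Q$.
As $2\pi(S)$ is an integer, Lemma~\ref{lem:valid} applies once we exclude that $U(S)=0$ and $2\pi(S)=1$.

In that case $Q=1$, so no product in $Q$ is positive and no term of the sum is negative.
Hence $n_{\mathrm{out}}=\sigma_1=\sigma_3=0$, and $\sigma_r=\gamma_r$ for all boundary columns.
The boundary rows are a single row, one of the four pairs with $\theta=\half$, or $\{0,2,5\}$; the set $\{2,4,5\}$ would require $\sigma_4=\sigma_5$.
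For a single row, all boundary edges would have the same sign, which is impossible.
The set $\{0,2,5\}$ contradicts Lemma~\ref{lem:signs}(b).
For a pair, Lemma~\ref{lem:signs}(a) and (c) exclude boundary columns between the two rows.
For each of the four pairs, at most one other column has $\gamma_r\neq0$.
This contradicts $|\partial S|\geq4$.

\emph{Facet.}
Any two columns are consecutive or separated by one of the zero rows $1$ and $3$, which gives (R1).
The pairs $(0,3)$, $(1,3)$, $(1,4)$ and $(3,5)$ join $\half$ to $\frac52$, $\frac32$ to $\frac52$, $\frac32$ to $\frac72$, and $\frac72$ to $\frac92$, which gives (R2).
For the four pairs with $\theta=\half$, all intermediate columns are optimal.
In (R3), the pair $(0,4)$ equates the four entries of $f'$ in rows $0$ and $4$.
The pairs $(0,2)$, $(2,4)$ and $(2,5)$ equate the other four entries with these.
The rows $0,2,5$ satisfy (R4).
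So Lemma~\ref{lem:facet} applies.

The coefficients of $x_{02}$ and $x_{12}$ in \eqref{eq:thirteen} are $1$ and $-3$.
In box, triangle and half-chorded odd cycle inequalities, all non-zero coefficients have the same absolute value.
Lemma~\ref{lem:lift} extends the counterexample to all $n\geq13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We construct a perturbation with a main part and a small part.
The main part makes $\theta$ rise in steps $\delta_1,\delta_2,\dots$ up to $\half$.
The small part forces these steps to satisfy \eqref{eq:chain} and is too small to destroy validity.

\medskip\noindent\emph{Step 1: Construction.}
Take the sequence of Lemma~\ref{lem:chain} and append $55$ terms equal to $h_M$.
Let $N=M+55$, and scale the sequence such that $h_N=\half$, i.e.~$h_M=\frac1{112}$.
For $z=1,\dots,M$, define a number $\eta_z$ and a family of pairwise disjoint \emph{blocks}:
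\begin{itemize}
\item For $z\geq2$, let $\eta_z=\delta_z$, with the blocks $]a_z,b_z]$ and $]z-1,z]$.
\item Let $\eta_1=h_M$, with the blocks $]0,M]$ and $]j-1,j]$ for $M<j\leq N$.
\end{itemize}
Every block $]a,b]$ of $z$ satisfies $h_b-h_a=\eta_z$.
The requirement that the blocks of each $z$ have equal sums determines $\delta_1,\dots,\delta_N$ up to a common factor.

Let $m=M+1$, $p_j=m+2j+1$, $c=p_N+1$ and $L=2c$.
For rows $p\leq c$, let $\alpha(p)=h_j$ if $p\in\{p_j,p_j+1\}$, and $\alpha(p)=0$ if $p<p_1$.
Let $r_0=m+\half$, $r^*=m+\frac32$ and $r_j=p_j+\half$.
The \emph{level} of a column $r<c$ is $t(r)=\alpha(r+\half)$, except that $t(r^*)=\half$.
For $r>c$, let $t(r)=t(L-r)$.
Writing $(\cdot)^+=\max\{\cdot,0\}$, define for $r<c$
\begin{align}
f(0,r)&=t(r)\enspace,\qquad f(p,r)=(\alpha(p)-t(r))^+\quad(p_1\leq p\leq c)\enspace,\label{eq:main}\\
f(z,r)&=\max\big\{(\eta_z-f(p_b,r))^+\ \big|\ ]a,b]\text{ block of }z,\ p_b>r\big\}\quad(1\leq z\leq M,\ z<r)\enspace,\label{eq:hub}
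\end{align}
where $\max\emptyset=0$.
Copy these entries to the right half by $f(L-p,L-r)=f(p,r)$.
Finally, without copying, set
\begin{align}\label{eq:link}
f(L,r_0)=\delta_1\enspace,\qquad
f(m,r)=\delta_1\quad\text{if }r^*\leq r<c\text{, or if }r>c\text{ and }t(r)=0\enspace.
\end{align}
All other entries are $0$.
The entries $f(p,r)$ in \eqref{eq:main} with $p\geq p_1$ vanish for $r\geq p-\half$.
Those in \eqref{eq:hub} vanish at level $0$, since $h_b\geq\eta_z$.
Hence $f$ is a perturbation.

We call the rows $1,\dots,m$ and $L-M,\dots,L-1$ \emph{hubs} and set $\eta_m=\delta_1$ and $\eta_{L-z}=\eta_z$ for $z\leq M$.
The sum of $\eta_z$ over all hubs is at most $4h_M=\frac1{28}$.
By \eqref{eq:thetabound}, all values of $f$ and $\theta$ that involve a hub $z$ are at most $\eta_z$.
From the definitions and \eqref{eq:thetabound}, we also obtain the following values:
\begin{itemize}
\item $\theta(0,p)=\theta(L-p,L)=\alpha(p)$ for $0<p\leq c$. On all other pairs without a hub, $\theta$ vanishes.
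\item For $1\leq z\leq M$, we have $\theta(z,c)=\theta(z,L)=\theta(c,L-z)=\theta(0,L-z)=0$.
\item $\theta(m,p_1)=\theta(m,c)=\theta(m,L)=\delta_1$.
\item For a block $]a,b]$ of $z$, we have $\theta(z,p_b)=\eta_z$, and both $r^*$ and $r_a$ are optimal.
\end{itemize}
For the last item, note that $f(z,r^*)=\eta_z$ and $f(p_b,r^*)=0$, while $f(p_b,r_a)=\eta_z$ and $f(z,r_a)=0$.
The latter holds because, by disjointness, every block of $z$ that ends after $a$ ends at $b$ or later.

The coefficient in \eqref{eq:I} of the pair of nodes $-\half$ and $p_j-\half$ is $\theta(0,p_j)-\theta(0,p_j-1)=\delta_j$, and $n=2L+3=O(M)$.
By Lemma~\ref{lem:lift}, it remains to verify the hypotheses of Lemmata~\ref{lem:facet} and~\ref{lem:valid}.

\medskip\noindent\emph{Step 2: Conditions (R1)--(R4).}
The rows $0,c,L$ satisfy (R4).

For (R1), we may assume $r'>r+1$.
Row $r+\half$ is suitable unless it has a non-zero entry to its right, i.e.~lies in $[0,m]\cup[c,L-p_1]$.
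Row $r'-\half$ is suitable unless it lies in $[p_1,c]\cup[L-M,L]$.
If both fail, one of the zero rows $m+1$ and $L-m-1$ lies between them.

For (R2), all columns between these two zero rows are joined.
The pair $(0,L-m-1)$ joins the columns $r\leq r_0$ to $c+\half$.
The pair $(m+1,L)$ joins the columns $r\geq L-r_0$ to $c-\half$.

For (R3), let $\theta'(p,q)$ be the common value of $f'(p,r)+f'(q,r)$ on the optimal columns.
A column $r<p\leq c$ is optimal for $(0,p)$ if and only if $t(r)\leq\alpha(p)$.
The column $p_j-\half$ shows that $\theta'(0,p_j)=\theta'(0,p_j+1)$.
Call this value $h'_j$, and let $h'_0=0$.
For a column $r<c$ of level $h_i$, it follows that $f'(0,r)=h'_i$, and that $f'(p,r)=h'_j-h'_i$ if $\alpha(p)=h_j>h_i$.
For a block $]a,b]$ of $z$, the columns $r^*$ and $r_a$ give $f'(z,r^*)=h'_b-h'_a$.
Hence $h'=\mu h$ for some $\mu$, and $f'=\mu f$ on the entries \eqref{eq:main}.
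The same follows for \eqref{eq:hub}, because a column $r$ with $f(z,r)>0$ is optimal for $(z,p_b)$, where $]a,b]$ attains the maximum.

Likewise, $f'=\mu'f$ on the copied entries, for some $\mu'$.
The columns $r_0$ and $r^*$ are optimal for $(m,p_1)$, so $f'(m,r^*)=\mu\delta_1$.
All columns in \eqref{eq:link} and the columns $r>c$ of level $h_1$ are optimal for $(m,L)$.
So all entries of $f'$ at the positions \eqref{eq:link} equal $\mu\delta_1$, and $\mu=\mu'$.

\medskip\noindent\emph{Step 3: Validity.}
Fix $S$ with $|\partial S|\geq4$.
Let $\lambda$ be the sum of those terms of $\pi(S)$ whose coefficient is a value of $\theta$ or $f$ involving a hub, or is $f(L,r_0)$.
Then $|\lambda|\leq(|\partial S|+1)/28$.
For $j=1,\dots,N$, define the following numbers in $\{0,\pm1\}$:
\begin{align*}
u=\sigma_0\enspace,\qquad v=\sum_{p=p_j}^{c}\sigma_p\enspace,\qquad
u'=\sigma_L\enspace,\qquad v'=\sum_{p=c}^{L-p_j}\sigma_p\enspace.
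\end{align*}
For a column $r<c$, let $\gamma_r=u$ if $t(r)\geq h_j$, and $\gamma_r=v$ otherwise.
For $r>c$, define $\gamma_r$ in the same way with $u'$ and $v'$.
With $n_{\mathrm{row}}$ the number of boundary rows, let
\begin{align*}
K_j=n_{\mathrm{out}}+T+\sum_{\text{columns }r\in\partial S}(1-\sigma_r\gamma_r)\enspace,
\qquad T=n_{\mathrm{row}}+uv+u'v'\enspace.
\end{align*}
Each of $\alpha(p)$, $t(r)$ and $(\alpha(p)-t(r))^+$ is a sum of consecutive steps $\delta_j$.
Expanding them accordingly and using $\sum_j2\delta_j=1$ yields
\begin{align*}
\pi(S)=U(S)+\sum_{j=1}^N2\delta_j\big(\half K_j+\lambda\big)\enspace.
\end{align*}
Fix $j$ and write $K=K_j$.
It suffices to show that $\half K+\lambda\geq\half$, and that $\half K+\lambda\geq1$ if $U(S)=0$.

The columns split into at most $8$ intervals on which $\gamma$ is constant, and the signs of consecutive edges sum to $0$ or $\pm1$.
So $|\partial S|\leq K+10$, and $\half K+\lambda\geq(13K-11)/28$.
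This is at least $1$ for $K\geq3$ and at least $\half$ for $K=2$.
Assume from now on that $K\leq2$.
Then $u,v,u',v'$ do not all vanish, as otherwise $K=|\partial S|$.

Let $T_0$ be $T$ minus the number of hubs in $\partial S$.
The boundary rows that are not hubs number at least $|u|+|u'|+\max\{|v|,|v'|\}$.
Thus $T_0\geq1$, with equality only if these rows form one of the following patterns:
\begin{enumerate}[(i)]
\item a single row;
\item $\{0,p\}$ with $p_j\leq p\leq c$ and opposite signs;
\item $\{p,L\}$ with $c\leq p\leq L-p_j$ and opposite signs;
\item $\{0,c,L\}$ with alternating signs.
\end{enumerate}

\emph{Case 1: $\partial S$ contains a hub $z$.}
Then $K=2$, $T_0=1$, $n_{\mathrm{out}}=0$, $z$ is the only hub in $\partial S$, and $\sigma_r=\gamma_r$ for all boundary columns.
We may assume $U(S)=0$ and need to show $\lambda\geq0$.

First let $z\leq m$.
As $0<z<p_j$ and signs alternate, patterns (ii) and (iv) are impossible.
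In pattern (i), the two boundary rows have opposite signs and all boundary columns have the same sign.
So there is no boundary column, contradicting $|\partial S|\geq4$.
Hence the boundary rows are $z,p,L$.
By Lemma~\ref{lem:signs}(b), their signs are $+,-,+$, and some column $r<z$ has sign $-$.
This column has level $0$, so $v=\gamma_r=-1$, and therefore $p=c$.
By Lemma~\ref{lem:signs}(c), no column between $z$ and $c$ is in $\partial S$; in particular, $r_0$ is not.
Thus
\begin{align*}
\lambda=-\theta(z,c)+\theta(z,L)-\sum_{r>c}f(z,r)\,\sigma_r\enspace.
\end{align*}
The first two terms cancel.
A boundary column $r>c$ with $f(z,r)>0$ has level $0$, so $\sigma_r=v'=-1$.
Hence $\lambda\geq0$.

Now let $z>c$.
The quantity $K$ is invariant under the reflection of labels at $c$.
So the same argument shows that the boundary rows are $0,c,z$ and that no column between $c$ and $z$ is in $\partial S$.
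Then $\lambda=0$.

\emph{Case 2: $\partial S$ contains no hub.}
Then $\lambda=-\delta_1u'\sigma_{r_0}$.
Suppose $\lambda<0$, i.e.~$\sigma_{r_0}=u'\neq0$.
Moving along $C$ from row $L$ to column $r_0$, we pass a boundary edge $e$ of sign $-u'$.
It is an outer edge or a column of level $0$.
Note that $\gamma_r=v$ for all $r\leq r_0$.
\begin{itemize}
\item If $v=-u'$, then $r_0$ contributes $2$ to $K$, and $T\geq1$.
\item If $v=0$, then $e$ and $r_0$ contribute $1$ each, and $T\geq1$.
\item If $v=u'$, then $e$ contributes at least $1$. Moreover $T\geq2$, since none of the patterns has $v=u'\neq0$.
\end{itemize}
In each case $K\geq3$, a contradiction.
So $\lambda\geq0$, and it only remains to exclude that $K=1$ and $U(S)=0$.

In that case, $T=1$, $n_{\mathrm{out}}=0$, and $\sigma_r=\gamma_r$ for all boundary columns.
In pattern (i), all boundary edges would have the same sign.
Pattern (iv) contradicts Lemma~\ref{lem:signs}(b).
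By reflection, it suffices to consider pattern (ii).
By Lemma~\ref{lem:signs}(a) and (c), $u=1$ and all boundary columns lie to the right of $p$.
As $|\partial S|\geq4$, both signs occur among them.
However, $\gamma_r=1$ for $p<r<c$, and $\gamma_r\in\{0,v'\}$ for $r>c$.
If $p<c$, then $v'=0$, and no column $r>p$ has $\gamma_r=-1$.
If $p=c$, then $v'=-1$, and no column $r>p$ has $\gamma_r=1$.
This contradiction completes the proof.
\end{proof}

\end{document}
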